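\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{Characters and scaling asymptotics on the\\
Grauert tube of a compact Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

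\begin{document}
\maketitle

\begin{abstract}
Gallivanone and Paoletti used microlocal analysis to obtain concentration
estimates and scaling asymptotics for the isotypical Szeg\H{o} and Poisson
kernels on a Grauert tube boundary of a compact Lie group, as the highest
weight tends to infinity along a ray. We give a short proof without Fourier
integral operators. Both kernels are multiples of one holomorphically extended
character, and a single term of Weyl's formula determines the whole
near-diagonal expansion. The argument removes a hypothesis that excluded
semisimple groups. It also corrects the leading terms by a phase and, for the
Poisson kernel, by a Jacobian factor.
\end{abstract}

\section{Introduction}

Let $G$ be a compact connected Lie group of dimension $d$ and rank $r$, with a
bi-invariant metric $\kappa$. We use $\kappa$ to identify the Lie algebra $\fg$
with its dual, and we write $\langle\cdot,\cdot\rangle$ both for the scalar
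product on $\fg$ and for its complex \emph{bilinear} extension. Fix a maximal
torus $T$ with Lie algebra $\ft$, and a set of positive roots $R^+\subset\ft$
with half-sum $\delta$.

For a dominant weight $\mu$ of $G$, let $(\pi_\mu,V_\mu)$ be the irreducible
unitary representation of highest weight $\mu$, with dimension $d_\mu$ and
character $\chi_\mu$. The matrix entries of $g\mapsto\pi_\mu(g^{-1})$ span the
$\mu$-isotypical subspace $L^2(G)_\mu$ for left translations. On this subspace
the Laplacian has the eigenvalue $c_\mu^2$, where
\[
c_\mu:=\langle\mu,\mu+2\delta\rangle^{1/2}.
\]

Each point of the complexification $(\tilde G,J)$ has a unique polar
decomposition $x=g\,e^{i\xi}$ with $g\in G$ and $\xi\in\fg$. Put
$\rho(x):=\|\xi\|^2$. Then $\Omega:=i\,\partial\bar\partial\rho$ is a K\"ahler
form, and the polar decomposition identifies it with the canonical symplectic
form of $TG\cong G\times\fg$ (see \cite{szo}, \cite{h02}). Let $\hat\kappa$ be
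the corresponding Riemannian metric. For a fixed $\tau>0$, the \emph{Grauert
tube boundary} is
\[
X^\tau:=\rho^{-1}(\tau^2),
\]
with the distance and the measure induced by $\hat\kappa$. Its Hardy space
$H(X^\tau)$ is the $L^2$-closure of the restrictions of the functions that are
holomorphic near $\{\rho\le\tau^2\}$.

Two kernels on $X^\tau\times X^\tau$ are attached to $\mu$. The Szeg\H{o}
kernel $\Pi^\tau_\mu$ is the kernel of the orthogonal projector onto the
isotypical subspace $H(X^\tau)_\mu$. The Poisson kernel is
\[
P^\tau_\mu(x,y):=e^{-2\tau c_\mu}\sum_l\tilde\varphi_l(x)\,
\overline{\tilde\varphi_l(y)},
\]
where $(\varphi_l)$ is an orthonormal basis of $L^2(G)_\mu$ and
$\tilde\varphi_l$ is the holomorphic extension of $\varphi_l$.

Gallivanone and Paoletti \cite{gp} studied these kernels for $\mu=k\lambda$ and
$k\to+\infty$, where $\lambda\neq0$ is a fixed dominant weight.\footnote{Theorem
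numbers and formulas attributed to \cite{gp} are those of the arXiv text. We
have not compared them with the journal version.} We shall reprove their
concentration estimates and their main theorem by elementary means.

\begin{defn}
Let $\cO$ be the orbit of $\lambda$, and set
\[
\xi_0:=\tau\,\lambda/\|\lambda\|,\qquad \cO^\tau:=\Ad_G(\xi_0),\qquad
X^\tau_\cO:=\{g\,e^{i\sigma}:\ g\in G,\ \sigma\in\cO^\tau\}.
\]
\end{defn}

\begin{thm}\label{thm:decay}
For every dominant weight $\lambda\ne0$ there are $C,c>0$ such that, for all
$k\ge1$ and $x,y\in X^\tau$,
\[
|\Pi^\tau_{k\lambda}(x,y)|+|P^\tau_{k\lambda}(x,y)|\le
C\,k^{2d}\,e^{-c\,k\,[\dist(x,X^\tau_\cO)^2+\dist(y,G\cdot x)^2]}.
\]
\end{thm}

In particular, for any $\epsilon>0$ both kernels are $O(k^{-\infty})$ uniformly
where one of the two distances exceeds a fixed multiple of $k^{\epsilon-1/2}$.
This gives Theorems 1.4, 1.5 and 1.6 of \cite{gp}.

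Suppose next that $\lambda$ is regular and $x\in X^\tau_\cO$. Let
$h=\frac12(\hat\kappa-i\,\Omega)$ be the Levi form of $\rho$ at $x$, and put
\[
\psi_2(v,v'):=h(v,v')-\tfrac12\|v\|_h^2-\tfrac12\|v'\|_h^2 .
\]
Let $\mathcal H_x$ be the maximal complex subspace of $T_xX^\tau$. It contains
the normal space $N_x$ of $X^\tau_\cO$ in $X^\tau$ (see \S\ref{sec:tangent}).
Let $\mathcal S_x$ be the orthocomplement of $N_x+JN_x$ in $\mathcal H_x$.

We use the \emph{normal Heisenberg local coordinates} of \cite{p24}, which
derive from \cite{fs} and \cite{cr}. One starts from a holomorphic chart
$(z_0,z')\in\mathbb C\times\mathbb C^{d-1}$ centered at $x$ in which
\begin{equation}\label{eq:nhlc}
\rho=\tau^2-2\,\Im z_0+\frac{|z_0|^2}{2\tau^2}+\|z'\|^2+O(\|z\|^3).
\end{equation}
Then $(\theta,\bv):=(\Re z_0,z')$ is a real-analytic chart on $X^\tau$, and it
identifies $\mathbb C^{d-1}$ unitarily with $(\mathcal H_x,h)$. The point with
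coordinates $(\theta,\bv)$ is written $x+(\theta,\bv)$. For
$(\theta_j,\bn_j,\bs_j)\in\mathbb R\times N_x\times\mathcal S_x$, $j=1,2$, set
\[
\bu:=(\theta_1,\bn_1,\bs_1,\theta_2,\bn_2,\bs_2),\qquad
x_{jk}:=x+\Big(\frac{\theta_j}{\sqrt k},\frac{\bn_j+\bs_j}{\sqrt k}\Big).
\]

\begin{defn}\label{def:const}
The leading terms involve the following quantities.
\begin{enumerate}
\item $\vol(G)$ and $\vol(T)$ are Riemannian volumes, $\vol(\cO)$ is the
symplectic volume, and
$\mathfrak d_\lambda:=\det(\ad_\lambda|_{\ft^\perp})$.
\item Write $x=g\,e^{i\xi}$, and take an orthonormal basis $(\eta_l)$ of the
space of elements of $\fg$ that commute with $\Ad_g\xi$ and are orthogonal to
it. Then $\mathfrak D(x)$ is the square root of the Gram determinant, for
$\frac12\hat\kappa$, of the vectors $\frac{\dd}{\dd t}e^{t\eta_l}x\big|_{t=0}$.
\item $\displaystyle A:=\Big(\frac{\vol(\cO)}{\vol(G)}\Big)^2
\frac{\vol(T)}{\mathfrak D(x)\,\mathfrak d_\lambda}$. We shall find that
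$A=2^{(r-1)/2}/\vol(T)$.
\item $\cJ(\xi):=\det\big(\sin(\ad_\xi)/\ad_\xi\big)^{1/2}$. This is a smooth,
positive, $\Ad$-invariant function on $\fg$, and
\[
\cJ(\xi)=\prod_{\beta\in R^+}
\frac{\sinh\langle\beta,\xi\rangle}{\langle\beta,\xi\rangle}\qquad(\xi\in\ft).
\]
\item $\displaystyle E_k(\bu):=\exp\Big(\frac{\|\lambda\|}{\tau}
\big[i\sqrt k\,(\theta_1-\theta_2)+\psi_2(\bs_1,\bs_2)
-\|\bn_1\|_h^2-\|\bn_2\|_h^2\big]\Big)$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:scaling}
Let $\lambda$ be regular, let $x\in X^\tau_\cO$, and choose normal Heisenberg
local coordinates at $x$. Fix $C>0$ and $\epsilon\in(0,1/6)$. Then, uniformly
for $\|\bu\|\le C\,k^\epsilon$, as $k\to+\infty$,
\begin{align*}
\Pi^\tau_{k\lambda}(x_{1k},x_{2k})&\sim
A\,\Big(\frac{k\|\lambda\|}{2\pi\tau}\Big)^{d-1+\frac{1-r}2}E_k(\bu)\,
\Big[1+\sum_{j\ge1}k^{-j/2}R_j(\bu)\Big],\\
P^\tau_{k\lambda}(x_{1k},x_{2k})&\sim
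\frac{A}{2^{\frac{d-1}2}\,\cJ(\xi_0)}\,
\Big(\frac{k\|\lambda\|}{2\pi\tau}\Big)^{\frac{d-r}2}E_k(\bu)\,
\Big[1+\sum_{j\ge1}k^{-j/2}S_j(\bu)\Big].
\end{align*}
The $R_j$ and $S_j$ are polynomials of degree at most $3j$ and of parity $j$.
If a sum is restricted to $j<\ell$, the error inside the square bracket is
$O\big(k^{-\ell/2}(1+\|\bu\|)^{3\ell}\big)$.
\end{thm}

This is Theorem 1.9 of \cite{gp}, with four changes. The first two strengthen
it. The last two are corrections, without which the printed formulas are false
(see \S\ref{sec:example}).
\begin{enumerate}
\item Theorems 1.5, 1.6 and 1.9 of \cite{gp} assume that
$\cO\cap\ft^\perp=\emptyset$. We do not. By Kostant's convexity theorem
\cite{kos}, that assumption fails whenever $G$ is semisimple.
\item The range printed in \cite{gp} is $O(k^{\epsilon-1/2})$. We treat the
larger range $O(k^\epsilon)$, which is announced just before the statement.
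\item The phase $e^{i\sqrt k\,\|\lambda\|(\theta_1-\theta_2)/\tau}$ occurs in
the proof in \cite{gp}, but is missing from the statement.
\item The factor $\cJ(\xi_0)^{-1}$ in the Poisson expansion is absent from
\cite{gp}. It equals $1$ only if $G$ is a torus. The Szeg\H{o} coefficient
agrees with the one in \cite{gp}.
\end{enumerate}

The proof in \cite{gp} averages the Boutet de Monvel--Sj\"ostrand parametrix
\cite{bs} against $\chi_{k\lambda}$. It localizes the resulting oscillatory
integral in several stages and then applies stationary phase, with Zelditch's
description of the Poisson wave operator as a further input. We use the
\emph{right} action of $G$ as well as the left one. Schur's lemma then makes
both kernels multiples of $\chi_{k\lambda}((xy^*)^{-1})$, where
$(g\,e^{i\xi})^*:=e^{i\xi}g^{-1}$. Theorem \ref{thm:decay} becomes an inequality
between matrices. For Theorem \ref{thm:scaling}, the character is evaluated near
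a regular point far from $G$, where Weyl's formula has one dominant term. The
exponent of that term is found by expanding a square root.

The exact formulas from which we start are classical in nature. Expansions of
this kind on bi-invariant domains in $\tilde G$ go back to Lassalle \cite{las};
see also Hall \cite{h94} and Faraut's survey \cite{far}. The idea of computing
norms of holomorphic matrix coefficients by Kirillov's formula is taken from
Huebschmann \cite{hue}, and $\cJ$ is the half-form factor in Hall's work
\cite{h02}. The matrix inequality in \S\ref{sec:decay} is due to Bhatia and
Kittaneh \cite{bk}. In a related direction, Lam \cite{lam} has computed exactly
with the Hardy space on the Grauert tube boundary of the round $2$-sphere.

\section{Notation}

\begin{enumerate}
\item A tilde on a Lie algebra or a subspace denotes complexification. The
symbols $\bar Y$ and $\Im Y$ refer to the real form $\fg\subset\tilde\fg$.
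\item $\fm:=\ft^\perp$ and $\ft':=\ft\cap\lambda^\perp$. The component of
$Y\in\tilde\fg=\tilde\ft\oplus\tilde\fm$ in $\tilde\ft$ is $Y_\ft$.
\item $W$ is the Weyl group and $n_G:=|R^+|=(d-r)/2$. For $H\in\ft$, the element
$e^H$ acts on a vector of weight $\mu$ by $e^{i\langle\mu,H\rangle}$.
\item $S^\tau\subset\fg$ is the sphere of radius $\tau$, with Euclidean measure
$\dd S$. If $d=1$, then $\dd S$ is counting measure, and we place the two
components of $X^\tau$ at distance $1$.
\item The map $x\mapsto x^*$ is antiholomorphic and reverses products. It
satisfies $(e^Y)^*=e^{-\bar Y}$ and $\pi_\mu(x^*)=\pi_\mu(x)^*$.
\item The symbol $q(k)$ stands for a positive sequence with an asymptotic
expansion $1+\sum_{l\ge1}q_l\,k^{-l}$. It may change from line to line.
\end{enumerate}

\section{An example}\label{sec:example}

Take $G=U(2)$ with $\langle\xi,\eta\rangle=-\tr(\xi\eta)$, and
$\lambda=\diag(i,0)$. This weight is regular, and $\cO\cap\ft^\perp=\emptyset$
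because the elements of $\cO$ have non-zero trace. So all the hypotheses of
\cite{gp} hold. We have $V_{k\lambda}=\mathrm{Sym}^k\,\mathbb C^2$,
$c_{k\lambda}=\sqrt{k^2+k}$, and
\[
\vol(G)=8\pi^3,\quad\vol(T)=4\pi^2,\quad\vol(\cO)=2\pi,\quad
\mathfrak d_\lambda=1,\quad\mathfrak D=2^{-1/2}.
\]
The curve $x_t:=\diag(e^{-\tau-it/\tau},1)$ lies in $X^\tau_\cO$, and its
velocity at $t=0$ is $\partial/\partial\theta$ (see \S\ref{sec:heis}). Schur
orthogonality, in the form \eqref{eq:P} below, gives
\[
P^\tau_{k\lambda}(x_t,x_0)=\frac{k+1}{8\pi^3}\,e^{-2\tau\sqrt{k^2+k}}
\sum_{l=0}^ke^{l\,(2\tau+it/\tau)} .
\]
Summing the geometric series, we get for fixed $\theta$
\[
P^\tau_{k\lambda}(x_{\theta/\sqrt k},x_0)=
\frac{k}{16\pi^3\sinh\tau}\,e^{i\sqrt k\,\theta/\tau}
\big(1+O(k^{-1/2})\big),
\]
in agreement with Theorem \ref{thm:scaling}. The leading term printed in
\cite{gp} is $k/(16\pi^3\tau)$, which differs from this even for $\theta=0$.

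\section{Preliminaries}

\subsection{The character formulas}

We need two classical identities, both continued analytically from $\ft$ to
$\tilde\ft$. Weyl's formula \cite[Ch.~VI]{btd} reads
\begin{equation}\label{eq:weyl}
\chi_\mu(e^{-2iZ})=\frac{1}{\Delta(Z)}\sum_{w\in W}\det(w)\,
e^{2\langle w(\mu+\delta),Z\rangle},\qquad
\Delta(Z):=\prod_{\beta\in R^+}2\sinh\langle\beta,Z\rangle,
\end{equation}
for $Z\in\tilde\ft$ with $\Delta(Z)\neq0$. Kirillov's formula \cite[Ch.~5]{kir}
reads
\begin{equation}\label{eq:kirillov}
\cJ(\xi)\,\chi_\mu(e^{-2i\xi})=\frac1{(2\pi)^{n_G}}\int_{\cO_{\mu+\delta}}
e^{2\langle\sigma,\xi\rangle}\,\dd V(\sigma)\qquad(\xi\in\fg).
\end{equation}
Here $\cO_\nu$ is the orbit of $\nu$ and $\dd V$ is its symplectic measure. The
formula passes from $\xi\in\ft$ to $\xi\in\fg$ by $\Ad$-invariance.

For regular dominant $\nu\in\ft$, the symplectic form of $\cO_\nu\cong G/T$ is
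given on $\fm$ by $\ad_\nu$, whose eigenvalues are
$\pm i\langle\beta,\nu\rangle$. Together with \eqref{eq:kirillov} at $\xi=0$,
this yields
\begin{equation}\label{eq:vol}
\vol(\cO_\nu)=\frac{\vol(G)}{\vol(T)}\prod_{\beta\in R^+}
\langle\beta,\nu\rangle,\qquad
d_\mu=\frac{\vol(\cO_{\mu+\delta})}{(2\pi)^{n_G}} .
\end{equation}
In particular $d_{k\lambda}=O(k^{n_G})$.

\subsection{The tangent space at $e^{i\xi}$}\label{sec:tangent}

Left and right translations by $G$ preserve $J$ and $\rho$, and they carry any
point of $\tilde G$ to a point $a=e^{i\xi}$ with $\xi\in\ft$. We identify
$Y\in\tilde\fg$ with $\frac{\dd}{\dd t}e^{tY}a\big|_{t=0}\in T_a\tilde G$.

\begin{lem}\label{lem:tangent}
At $a$, the spaces $\tilde\ft$ and $\tilde\fm$ are $h$-orthogonal, and
\[
h(Y,Y')=\tfrac12\langle Y,\bar Y'\rangle\quad(Y,Y'\in\tilde\ft),\qquad
\dd\rho(Y)=2\langle\xi,\Im Y\rangle\quad(Y\in\tilde\fg).
\]
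\end{lem}

\begin{proof}
Conjugation by $T$ fixes $a$, preserves $h$ and $\dd\rho$, and acts on
$T_a\tilde G$ by $\Ad$. Averaging over $T$ fixes $\tilde\ft$ and annihilates
$\tilde\fm$. Hence $h(\tilde\ft,\tilde\fm)=0$ and $\dd\rho(\tilde\fm)=0$. The
rest follows from $\rho(e^Ya)=\|\xi+\Im Y\|^2$ for $Y\in\tilde\ft$.
\end{proof}

Thus the gradient of $\sqrt\rho$ has length one for $\hat\kappa=2\,\Re h$. The
Liouville measure of $G\times\fg$ is $\dd V_G\,\dd\xi$, so the measure on
$X^\tau\cong G\times S^\tau$ is
\begin{equation}\label{eq:measure}
\dd V_{X^\tau}=\dd V_G\,\dd S .
\end{equation}

Now let $\lambda$ be regular and $a=e^{i\xi_0}$. By the lemma,
$T_aX^\tau=\ft\oplus i\ft'\oplus\tilde\fm$. The manifold $X^\tau_\cO=GaG$ has
dimension $2d-r$. Its tangent space $\fg+\Ad_a\fg$ is contained in
$\ft\oplus\tilde\fm$, and so equals it by dimension. Therefore
\begin{equation}\label{eq:split}
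\mathcal H_a=\tilde\ft'\oplus\tilde\fm,\qquad N_a=i\ft',\qquad
\mathcal S_a=\tilde\fm,\qquad\mathfrak D(a)=2^{-(r-1)/2}.
\end{equation}
The function $\mathfrak D$ is bi-invariant and
$\mathfrak d_\lambda=\prod_{\beta\in R^+}\langle\beta,\lambda\rangle^2$. Hence
\eqref{eq:vol} gives
\begin{equation}\label{eq:A}
A=2^{(r-1)/2}/\vol(T).
\end{equation}

\subsection{The kernels as characters}

\begin{prop}\label{prop:exact}
For every dominant weight $\mu$ and all $x,y\in X^\tau$,
\begin{align}
P^\tau_\mu(x,y)&=e^{-2\tau c_\mu}\,\frac{d_\mu}{\vol(G)}\,
\chi_\mu\big((xy^*)^{-1}\big),\label{eq:P}\\
\Pi^\tau_\mu&=\frac{e^{2\tau c_\mu}}{M_\mu}\,P^\tau_\mu,\qquad\text{where}\quad
M_\mu:=\int_{S^\tau}\frac{e^{2\langle\mu+\delta,\xi\rangle}}{\cJ(\xi)}\,
\dd S(\xi).\label{eq:Pi}
\end{align}
\end{prop}

\begin{proof}
For $B\in\mathrm{End}(V_\mu)$ put $f_B(x):=\tr(B\,\pi_\mu(x^{-1}))$. These
functions are the holomorphic extensions of the elements of $L^2(G)_\mu$. By
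Schur orthogonality,
\[
\|f_B\|^2_{L^2(G)}=\frac{\vol(G)}{d_\mu}\,\tr(BB^*).
\]
Summing $f_B(x)\overline{f_B(y)}$ over the matrix units $B$ gives
$\tr\big(\pi_\mu(x^{-1})\,\pi_\mu(y^{-1})^*\big)=\chi_\mu((xy^*)^{-1})$. This
proves \eqref{eq:P}.

If $f$ is holomorphic near $\{\rho\le\tau^2\}$, then so is its $\mu$-isotypical
component. That component agrees on $G$ with some $f_B$, and hence on the whole
tube by the identity principle. So $H(X^\tau)_\mu$ consists of the restrictions
of the $f_B$. Since $f_B(g\,e^{i\xi})=f_{B\pi_\mu(e^{-i\xi})}(g)$,
\eqref{eq:measure} gives
\[
\|f_B\|^2_{L^2(X^\tau)}=\frac{\vol(G)}{d_\mu}\,\tr(B\,M\,B^*),\qquad
M:=\int_{S^\tau}\pi_\mu(e^{-2i\xi})\,\dd S(\xi).
\]
The operator $M$ commutes with $\pi_\mu(G)$, so it is the scalar $\tr(M)/d_\mu$.
By \eqref{eq:kirillov} and \eqref{eq:vol}, this scalar is the mean over
$\sigma\in\cO_{\mu+\delta}$ of
$\int_{S^\tau}e^{2\langle\sigma,\xi\rangle}\cJ(\xi)^{-1}\dd S(\xi)$. By
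invariance that integral equals $M_\mu$ for each such $\sigma$. Hence
$(M_\mu^{-1/2}\tilde\varphi_l)$ is an orthonormal basis of $H(X^\tau)_\mu$,
which proves \eqref{eq:Pi}.
\end{proof}

Expanding $c_{k\lambda}=k\|\lambda\|\,
\big(1+2\langle\lambda,\delta\rangle/(k\|\lambda\|^2)\big)^{1/2}$ in powers of
$1/k$ gives
\begin{equation}\label{eq:c}
e^{2\tau c_{k\lambda}}=e^{2\langle k\lambda+\delta,\xi_0\rangle}\,q(k).
\end{equation}

\begin{cor}\label{cor:ratio}
For every dominant weight $\lambda\neq0$,
\[
\Pi^\tau_{k\lambda}=\cJ(\xi_0)\,
\Big(\frac{k\|\lambda\|}{\pi\tau}\Big)^{\frac{d-1}2}q(k)\,P^\tau_{k\lambda}.
\]
\end{cor}

\begin{proof}
On $S^\tau$ we have
$2\langle\lambda,\xi-\xi_0\rangle=-\frac{\|\lambda\|}{\tau}\|\xi-\xi_0\|^2$.
Therefore
\[
M_{k\lambda}=e^{2\langle k\lambda+\delta,\xi_0\rangle}\int_{S^\tau}
e^{-\frac{k\|\lambda\|}{\tau}\|\xi-\xi_0\|^2}\,
\frac{e^{2\langle\delta,\xi-\xi_0\rangle}}{\cJ(\xi)}\,\dd S(\xi).
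\]
By Laplace's method the integral equals
$\cJ(\xi_0)^{-1}\big(\pi\tau/(k\|\lambda\|)\big)^{(d-1)/2}q(k)$. Now use
\eqref{eq:Pi} and \eqref{eq:c}.
\end{proof}

The corollary reduces both theorems to the case of $P^\tau_{k\lambda}$. It also
locates the discrepancy with \cite{gp}, whose \S4.6 takes the ratio of the two
leading amplitudes to be a constant that does not involve $\cJ$.

\subsection{The potential in Heisenberg coordinates}\label{sec:heis}

Let $\lambda$ be regular, and take a chart as in \eqref{eq:nhlc} at
$a=e^{i\xi_0}$. By \eqref{eq:nhlc}, the $z_0$-axis is $h$-orthogonal to
$\mathcal H_a$, so it is $\mathbb C\,\xi_0$ by \eqref{eq:split}. Comparing
$\dd\rho=-2\,\Im\,\dd z_0$ with Lemma \ref{lem:tangent} gives
$\partial/\partial\theta|_a=-\xi_0/\tau^2$.

Let $\tilde\rho(y_1,y_2)$ be the unique function near $(a,a)$ that is
holomorphic in $y_1$, antiholomorphic in $y_2$, and equal to $\rho$ on the
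diagonal. Its Taylor series is obtained from \eqref{eq:nhlc} by evaluating $z$
at $y_1$ and $\bar z$ at $y_2$. On $X^\tau$, \eqref{eq:nhlc} shows that
$\Im z_0=\theta^2/(4\tau^2)+\frac12\|\bv\|_h^2$ up to third order. Substituting
this, we find for $y_j=a+(\theta_j,\bv_j)$
\begin{equation}\label{eq:polar}
\tilde\rho(y_1,y_2)=\tau^2+i(\theta_1-\theta_2)
-\frac{(\theta_1-\theta_2)^2}{4\tau^2}+\psi_2(\bv_1,\bv_2)+O(3),
\end{equation}
where $O(p)$ denotes terms of order at least $p$ in the displacements from $a$
(compare \cite[Prop.~48]{p24}).

\section{Proofs of the Theorems}

\subsection{Proof of Theorem \ref{thm:decay}}\label{sec:decay}

For Hermitian operators $K,K'$ on $V_\lambda$ one has \cite{bk}
\begin{equation}\label{eq:bk}
\|K'K\|\le\tfrac12\,\|K^2+K'^2\|.
\end{equation}
Indeed, the operator $L(v,v'):=Kv+K'v'$ satisfies $LL^*=K^2+K'^2$, and for unit
vectors $v,v'$ we have $4\,\Re(Kv,K'v')\le\|L(v,v')\|^2\le2\|LL^*\|$.

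For $\xi\in\fg$ let $B_\xi:=-i\,\dd\pi_\lambda(\xi)$. This operator is
Hermitian, and $\pi_\lambda(e^{-i\xi})=e^{B_\xi}$. Conjugating $\xi$ into the
closed positive chamber shows that the largest eigenvalue of $B_\xi$ is
$\frac{\|\lambda\|}{\tau}\langle\sigma,\xi\rangle$ for some
$\sigma\in\cO^\tau$. In particular, for $\xi\in S^\tau$ the spectrum of $B_\xi$
lies in $[-m,m]$, where $m:=\tau\|\lambda\|$. Convexity of $t\mapsto e^{2t}$ on
this interval gives
\begin{equation}\label{eq:chord}
e^{2B_\xi}\le e^{2m}\big[1-c_1(m-B_\xi)\big],\qquad
c_1:=\frac{1-e^{-4m}}{2m}>0 .
\end{equation}

Let $x=g\,e^{i\xi}$ and $y=g'e^{i\eta}$ lie in $X^\tau$. Choose
$\sigma\in\cO^\tau$ so that $\frac{\|\lambda\|}{\tau}\langle\sigma,\xi+\eta
\rangle$ is the largest eigenvalue of $B_{\xi+\eta}$, and put
$D:=\|\xi-\sigma\|^2+\|\eta-\sigma\|^2$. Since $\xi,\eta,\sigma$ all have norm
$\tau$,
\[
2m-B_\xi-B_\eta\ge2m-\frac{\|\lambda\|}{\tau}\langle\sigma,\xi+\eta\rangle
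=\frac{\|\lambda\|}{2\tau}\,D .
\]
We have $(xy^*)^{-1}=g'e^{-i\eta}e^{-i\xi}g^{-1}$. So \eqref{eq:bk} and
\eqref{eq:chord} give, with $c_2:=c_1\|\lambda\|/(4\tau)$,
\[
\big\|\pi_\lambda\big((xy^*)^{-1}\big)\big\|=\|e^{B_\eta}e^{B_\xi}\|
\le\tfrac12\|e^{2B_\xi}+e^{2B_\eta}\|\le e^{2m}(1-c_2D)\le e^{2m-c_2D}.
\]

As $V_{k\lambda}$ is a subrepresentation of $V_\lambda^{\otimes k}$, we have
$|\chi_{k\lambda}(z)|\le d_{k\lambda}\|\pi_\lambda(z)\|^k$ for all
$z\in\tilde G$. Also $\tau c_{k\lambda}\ge km$, because
$\langle\lambda,\delta\rangle\ge0$. Thus \eqref{eq:P} yields
\[
|P^\tau_{k\lambda}(x,y)|\le\frac{d_{k\lambda}^2}{\vol(G)}\,e^{-c_2kD}.
\]

Finally, $g\,e^{i\sigma}\in X^\tau_\cO$ and $g'e^{i\xi}\in G\cdot x$. The polar
map $G\times S^\tau\to X^\tau$ is Lipschitz, so
$\dist(x,X^\tau_\cO)^2+\dist(y,G\cdot x)^2$ is at most a constant times $D$.
The theorem now follows from $d_{k\lambda}^2=O(k^{d-r})$ and Corollary
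\ref{cor:ratio}.\qed

\subsection{Proof of Theorem \ref{thm:scaling}}

By \eqref{eq:P} and \eqref{eq:Pi}, the kernels do not change if both arguments
undergo the same left or right translation by $G$. These translations preserve
all the data in the theorem and act transitively on $X^\tau_\cO$. We may
therefore assume that $x=a=e^{i\xi_0}$.

\subsubsection{The exponent}

Consider the holomorphic map
\[
F:\tilde\fm\times\tilde\ft\to\tilde G,\qquad F(U,Z):=e^Ue^{2iZ}e^{-U}.
\]
It sends $(0,\xi_0)$ to $a^2$. Its differential there, in the right
trivialization, is
\begin{equation}\label{eq:dF}
(U,Z)\longmapsto(1-\Ad_{a^2})\,U+2iZ .
\end{equation}
The eigenvalues of $\Ad_{a^2}$ on $\tilde\fm$ are
$e^{\pm2\langle\beta,\xi_0\rangle}$, which differ from $1$ because $\lambda$ is
regular. So $F$ is a local biholomorphism. For $(y_1,y_2)$ near $(a,a)$ we may
thus define $\zeta=\zeta(y_1,y_2)\in\tilde\ft$ by
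\[
y_1y_2^*=F(U,\zeta),\qquad(U,\zeta)\text{ near }(0,\xi_0).
\]
The function $\zeta$ is holomorphic in $y_1$ and antiholomorphic in $y_2$.

\begin{lem}\label{lem:phase}
Let $y_j=a+(\theta_j,\bn_j+\bs_j)$ with $\bu$ small, and put
$\Psi(\bu):=2\langle\lambda,\zeta-\xi_0\rangle$. Then
\[
\Psi(\bu)=\frac{\|\lambda\|}{\tau}\big[i(\theta_1-\theta_2)+\psi_2(\bs_1,\bs_2)
-\|\bn_1\|_h^2-\|\bn_2\|_h^2\big]+\Psi_3(\bu),
\]
where $\Psi_3$ is real-analytic and $O(\|\bu\|^3)$.
\end{lem}

\begin{proof}
We first show that $\langle\zeta,\zeta\rangle=\tilde\rho$. A point near $a$ has
the form $y=e^{i\eta}g$ with $g\in G$ and $\eta$ near $\xi_0$. Since $\xi_0$ is
regular, $\eta=\Ad_{e^U}Z$ with $(U,Z)\in\fm\times\ft$ near $(0,\xi_0)$. Then
$yy^*=e^{2i\eta}=F(U,Z)$, so $\zeta(y,y)=Z$, and
$\langle Z,Z\rangle=\|\eta\|^2=\rho(y)$. The claim follows from the uniqueness
of $\tilde\rho$.

Let $\zeta'$ be the component of $\zeta$ in $\tilde\ft'$. The component along
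$\xi_0/\tau$ is close to $\tau$, and its square is
$\tilde\rho-\langle\zeta',\zeta'\rangle$. Hence
\begin{equation}\label{eq:sqrt}
\Psi=2\|\lambda\|\Big(\sqrt{\tilde\rho-\langle\zeta',\zeta'\rangle}-\tau\Big).
\end{equation}

So $\zeta'$ is needed only to first order. Write $y_j=e^{Y_j}a$. Then
$y_1y_2^*=e^{Y_1}a^2e^{-\bar Y_2}$, and \eqref{eq:dF} gives
\[
\zeta=\xi_0+\frac1{2i}\,(Y_1-\bar Y_2)_\ft+O(2).
\]
By \S\ref{sec:heis} and \eqref{eq:split},
$Y_j=-\theta_j\xi_0/\tau^2+\bn_j+\bs_j+O(2)$, with $\bn_j\in i\ft'$ and
$\bs_j\in\tilde\fm$. Therefore $\zeta'=(\bn_1+\bn_2)/(2i)+O(2)$, and by Lemma
\ref{lem:tangent}
\[
\langle\zeta',\zeta'\rangle=\tfrac12\|\bn_1+\bn_2\|_h^2+O(3).
\]
The same lemma shows that $h$ is real on $i\ft'$ and that
$\tilde\ft\perp\tilde\fm$, so
\[
\psi_2(\bn_1+\bs_1,\bn_2+\bs_2)=\psi_2(\bs_1,\bs_2)
-\tfrac12\|\bn_1-\bn_2\|_h^2 .
\]
Now \eqref{eq:polar} and the parallelogram law give
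$\tilde\rho-\langle\zeta',\zeta'\rangle=\tau^2+p$, where
\[
p=i(\theta_1-\theta_2)-\frac{(\theta_1-\theta_2)^2}{4\tau^2}
+\psi_2(\bs_1,\bs_2)-\|\bn_1\|_h^2-\|\bn_2\|_h^2+O(3).
\]
By \eqref{eq:sqrt},
$\Psi=\frac{\|\lambda\|}{\tau}\big(p-\frac{p^2}{4\tau^2}+O(p^3)\big)$. The two
terms in $(\theta_1-\theta_2)^2$ cancel, and the lemma follows.
\end{proof}

\subsubsection{The expansion}

The element $(y_1y_2^*)^{-1}$ is conjugate to $e^{-2i\zeta}$, so
\eqref{eq:weyl} applies with $Z=\zeta$ and $\mu=k\lambda$. For $w\neq1$,
regularity gives
\[
\langle\lambda-w\lambda,\xi_0\rangle=
\frac{\tau}{2\|\lambda\|}\,\|\lambda-w\lambda\|^2>0 .
\]
Hence, on a fixed neighbourhood of $(a,a)$, the term of any $w\ne1$ is
$O(e^{-ck})$ times the term of $w=1$, for some $c>0$. By \eqref{eq:P} and
\eqref{eq:c},
\begin{equation}\label{eq:oneterm}
P^\tau_{k\lambda}(y_1,y_2)=\frac{d_{k\lambda}\,q(k)}{\vol(G)\,\Delta(\xi_0)}\,
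e^{k\Psi(\bu)}\,b(\bu)\,\big(1+O(e^{-ck})\big).
\end{equation}
Here $b:=e^{2\langle\delta,\zeta-\xi_0\rangle}\Delta(\xi_0)/\Delta(\zeta)$ is
real-analytic in $\bu$, independent of $k$, and $b(0)=1$.

To evaluate the constant, note that
$\Delta(\xi_0)=\cJ(\xi_0)\,(2\tau/\|\lambda\|)^{n_G}
\prod_{\beta\in R^+}\langle\beta,\lambda\rangle$. By \eqref{eq:vol} and
\eqref{eq:A},
\[
\frac{d_{k\lambda}}{\vol(G)\,\Delta(\xi_0)}
=\frac{q(k)}{\vol(T)\,\cJ(\xi_0)}\Big(\frac{k\|\lambda\|}{4\pi\tau}\Big)^{n_G}
=\frac{A\,q(k)}{2^{\frac{d-1}2}\cJ(\xi_0)}
\Big(\frac{k\|\lambda\|}{2\pi\tau}\Big)^{\frac{d-r}2}.
\]

Now replace $\bu$ by $\bu/\sqrt k$ in \eqref{eq:oneterm}. By Lemma
\ref{lem:phase},
\[
e^{k\Psi(\bu/\sqrt k)}\,b(\bu/\sqrt k)=E_k(\bu)\,f(k^{-1/2},\bu),\qquad
f(t,\bu):=b(t\bu)\,e^{t^{-2}\Psi_3(t\bu)}.
\]
The functions $b$ and $\Psi_3$ extend holomorphically to a complex neighbourhood
of $0$, on which $\Psi_3$ still vanishes to third order. So for a small constant
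$c_0>0$, the function $t\mapsto f(t,\bu)$ is holomorphic on the disc
\[
|t|\le t_\bu:=c_0\,(1+\|\bu\|)^{-3},
\]
and it is bounded there by a constant $C_0$ independent of $\bu$. Write
$f(t,\bu)=\sum_{j\ge0}t^jQ_j(\bu)$. Substituting the Taylor series of $b$ and
$\Psi_3$ shows that each $Q_j$ is a polynomial and that $Q_0=1$.

Cauchy's estimate $|Q_j(\bu)|\le C_0\,t_\bu^{-j}$ shows that $\deg Q_j\le3j$. It
also gives
\[
\Big|f(t,\bu)-\sum_{j<\ell}t^jQ_j(\bu)\Big|\le2C_0\,(|t|/t_\bu)^\ell
\qquad\text{for }|t|\le t_\bu/2 .
\]
This applies to $t=k^{-1/2}$ for all large $k$, uniformly in
$\|\bu\|\le Ck^\epsilon$, since then $t/t_\bu=O(k^{3\epsilon-1/2})$ and
$\epsilon<1/6$. The identity $f(-t,-\bu)=f(t,\bu)$ shows that $Q_j$ has parity
$j$.

Multiplication by $q(k)$ replaces $Q_j$ by
$Q_j+\sum_{1\le l\le j/2}q_l\,Q_{j-2l}$. This preserves the parity, the degree
bound and the remainder estimate. The error $O(e^{-ck})$ in \eqref{eq:oneterm}
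is absorbed in the remainder, because $f$ is bounded. This proves the expansion
of $P^\tau_{k\lambda}$.

The expansion of $\Pi^\tau_{k\lambda}$ follows from Corollary \ref{cor:ratio}.
The factors $\cJ(\xi_0)$ cancel, the power of $2$ changes $\pi\tau$ into
$2\pi\tau$, and $\frac{d-r}2+\frac{d-1}2=d-1+\frac{1-r}2$.\qed

\begin{thebibliography}{BtD}

\bibitem[BK]{bk} R. Bhatia, F. Kittaneh, \emph{On the singular values of a
product of operators}, SIAM J. Matrix Anal. Appl. \textbf{11} (1990), 272--277.

\bibitem[BS]{bs} L. Boutet de Monvel, J. Sj\"ostrand, \emph{Sur la singularit\'e
des noyaux de Bergman et de Szeg\H{o}}, Ast\'erisque \textbf{34--35} (1976),
123--164.

\bibitem[BtD]{btd} T. Br\"ocker, T. tom Dieck, \emph{Representations of compact
Lie groups}, Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem[CR]{cr} R. Chang, A. Rabinowitz, \emph{Scaling asymptotics for
Szeg\H{o} kernels on Grauert tubes}, arXiv:2107.05105.

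\bibitem[F]{far} J. Faraut, \emph{Espaces hilbertiens invariants de fonctions
holomorphes}, S\'eminaires et Congr\`es \textbf{7} (2003), 101--167.

\bibitem[FS]{fs} G. B. Folland, E. M. Stein, \emph{Estimates for the
$\bar\partial_b$ complex and analysis on the Heisenberg group}, Comm. Pure Appl.
Math. \textbf{27} (1974), 429--522.

\bibitem[GP]{gp} S. Gallivanone, R. Paoletti, \emph{Eigenfunction asymptotics in
the complex domain for a compact Lie group}, J. Geom. Anal. \textbf{36} (2026),
article 172; arXiv:2507.18285.

\bibitem[H1]{h94} B. C. Hall, \emph{The Segal--Bargmann ``coherent state''
transform for compact Lie groups}, J. Funct. Anal. \textbf{122} (1994),
103--151.

\bibitem[H2]{h02} B. C. Hall, \emph{Geometric quantization and the generalized
Segal--Bargmann transform for Lie groups of compact type}, Comm. Math. Phys.
\textbf{226} (2002), 233--268.

\bibitem[Hu]{hue} J. Huebschmann, \emph{Kirillov's character formula, the
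holomorphic Peter--Weyl theorem, and the Blattner--Kostant--Sternberg pairing},
J. Geom. Phys. \textbf{58} (2008), 833--848; arXiv:math/0610613.

\bibitem[Ki]{kir} A. A. Kirillov, \emph{Lectures on the orbit method}, Graduate
Studies in Mathematics 64, Amer. Math. Soc., 2004.

\bibitem[Ko]{kos} B. Kostant, \emph{On convexity, the Weyl group and the Iwasawa
decomposition}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 413--455.

\bibitem[Lam]{lam} H. P. G. Lam, \emph{Intertwining the line-bundle and
Grauert-tube Hardy quantizations of the round two-sphere}, arXiv:2608.13965.

\bibitem[Las]{las} M. Lassalle, \emph{Sur la transformation de Fourier--Laurent
dans un groupe analytique complexe r\'eductif}, Ann. Inst. Fourier \textbf{28}
(1978), no.~1, 115--138.

\bibitem[P]{p24} R. Paoletti, \emph{Poisson and Szeg\H{o} kernel scaling
asymptotics on Grauert tube boundaries (after Zelditch, Chang and Rabinowitz)},
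Boll. Unione Mat. Ital. (2024), doi:10.1007/s40574-024-00412-z;
arXiv:2308.09317.

\bibitem[Sz]{szo} R. Sz\H{o}ke, \emph{Adapted complex structures and Riemannian
homogeneous spaces}, Ann. Polon. Math. \textbf{70} (1998), 215--220.

\end{thebibliography}

\end{document}
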